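# Exact essential norms and best compact approximation of integration operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_gf(z)=\int_0^z fg'$. Laitila, Miihkinen and Nieminen estimated the essential and weak essential norms of $T_g$ on $H^p$, $1\le p<\infty$, and on BMOA, up to unspecified constants. We replace these estimates by equalities, valid on $H^p$ for all $0<p\le\infty$, on the disc algebra, and on BMOA and VMOA. On BMOA we obtain a closed formula with constant $\sqrt2/\pi$. We determine when $T_g$ has a best compact approximant of the form $T_h$. At the new endpoint $p=\infty$, it follows that $T_g$ is weakly compact if and only if it is compact.

## 1. Introduction

Let $\mathbb D$ be the unit disc, $m$ the normalized measure on $\mathbb T=\partial\mathbb D$, and $A$ the disc algebra. Put $f_r(z)=f(rz)$ and

$$\sigma_a(z)=\frac{a-z}{1-\bar az},\qquad \gamma(f,a)=\|f\circ\sigma_a-f(a)\|_2,\qquad \lambda(a)=\log\frac2{1-|a|}.$$

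As in [10], BMOA has the norm $|f(0)|+\|f\|_*$, where $\|f\|_*=\sup_a\gamma(f,a)$. The space LMOA is defined in the same way by $\|f\|_{*,\log}=\sup_a\lambda(a)\gamma(f,a)$. The corresponding little-oh spaces are VMOA and $\mathrm{LMOA}_0$. We write $\|T\|_e$ and $\|T\|_w$ for the distances from $T$ to the compact and the weakly compact operators.

### Previously known results

Extending work of Rättyä [17], Laitila, Miihkinen and Nieminen [10] proved that
$$\|T_g\|_e\simeq \operatorname{dist}(g,\mathrm{VMOA})\quad\text{on }H^p,\ 1\le p<\infty,$$
with the same estimate for $\|T_g\|_w$ on $H^1$. They also proved that
$$\|T_g\|_e\simeq\|T_g\|_w\simeq\operatorname{dist}(g,\mathrm{LMOA}_0)\simeq\limsup_{|a|\to1}\lambda(a)\gamma(g,a)$$
on BMOA and VMOA.

Miihkinen [12] then showed that a noncompact $T_g$ on $H^p$, $1\le p<\infty$, is bounded below on a copy of $\ell^p$. Miihkinen, Nieminen, Saksman and Tylli [13] showed that every closed infinite-dimensional subspace on which $T_g$ is bounded below contains $\ell^p$, and remarked that this extends to $p<1$. See [14] for the unit ball. Recent extensions of the essential norm estimates, such as [15, 20], again hold up to constants. Norrbo [16] computed exact essential norms for certain symbols on Bergman spaces.

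Less is known on $H^\infty$. Anderson, Jovovic and Smith [3] showed that compactness implies $T_g(H^\infty)\subset A$. Contreras, Peláez, Pommerenke and Rättyä [5] showed that this inclusion is equivalent to weak compactness. For univalent $g$, boundedness was characterized in [19] and compactness in [6].

### New results

Throughout, $X$ is one of the following spaces and $E_X$ is the sequence space below it.

| $X$ | $H^p$, $0<p<\infty$ | $H^\infty$ | $A$ | BMOA | VMOA |
|---|---|---|---|---|---|
| $E_X$ | $\ell^p$ | $\ell^\infty$ | $c_0$ | $\ell^\infty$ | $c_0$ |

Let $X_N$ consist of the functions in $X$ that vanish to order at least $N$ at $0$. For $T_g$ bounded on $X$, define
$$d_X(g)=\inf_{h\text{ polynomial}}\|T_{g-h}\|,\qquad \nu_X(g)=\lim_{N\to\infty}\|T_g|_{X_N}\|,$$
$$b_X(g)=\sup_E\ \inf\{\|T_gf\|:f\in E,\ \|f\|=1\},$$
where $E$ runs over the closed subspaces of $X$ isomorphic to $E_X$.

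**Theorem 1.** *If $T_g$ is bounded on $X$, then*
$$\|T_g\|_e=d_X(g)=\nu_X(g)=b_X(g).$$
*This number is also the distance from $T_g$ to the set of operators that are not bounded below on any copy of $E_X$. In particular, it is the distance to the strictly singular operators, and*
$$\|T_g\|_w=\|T_g\|_e\quad\text{on }H^1,\ H^\infty,\ A,\ \mathrm{BMOA}\text{ and }\mathrm{VMOA}.$$

For $p<\infty$, the estimate of [10] thus becomes the equality $\|T_g\|_e=\operatorname{dist}(g,\mathrm{VMOA})$ when BMOA carries the equivalent seminorm $g\mapsto\|T_g\|_{H^p\to H^p}$. The theorem also gives the optimal constant in the result of [12].

**Theorem 2.** *For $g\in\mathrm{LMOA}$, on both BMOA and VMOA,*
$$\|T_g\|_e=\|T_g\|_w=\frac{\sqrt2}{\pi}\,\limsup_{|a|\to1}\lambda(a)\,\|g\circ\sigma_a-g(a)\|_2 .$$

**Theorem 3.** *Let $T_g$ be bounded on $X$.*

*(a) If $X$ is $H^p$ with $p<\infty$, BMOA or VMOA, there is a compact $T_h$ with $\|T_g-T_h\|=\|T_g\|_e$.*

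*(b) If $X$ is $H^\infty$ or $A$, such a $T_h$ exists only when $T_g$ is itself compact.*

**Corollary 4.** *For $T_g$ bounded on $H^\infty$, the following are equivalent:*

1. *$T_g$ is compact;*
2. *$T_g$ is weakly compact;*
3. *$T_g$ is a norm limit of operators $T_h$ with polynomial symbols;*
4. *$T_g(H^\infty)\subset A$;*
5. *$T_g$ has separable range;*
6. *$T_g$ is not bounded below on any copy of $\ell^\infty$.*

*On $A$, too, $T_g$ is weakly compact if and only if it is compact.*

Apart from the implications quoted above, and the identities $\|T_g\|_e=\nu_X(g)=b_X(g)$ on $H^2$, which are general Hilbert space facts, these results are new to my knowledge. I do not claim a closed formula in terms of $g$ on $H^p$, or a characterization of the bounded symbols on $H^\infty$.

## 2. Preliminaries

We use the following known facts, in which $0<p<\infty$.

* **(F1)** $T_k$ is bounded on $H^p$ exactly when $k\in\mathrm{BMOA}$, and then $\|T_k\|\le C_p\|k\|_*$. It is compact exactly when $k\in\mathrm{VMOA}$ [1, 2].
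* **(F2)** $\|T_kf\|_p\le C_p\|k-k(0)\|_{2p}\|f\|_{2p}$ [1].
* **(F3)** $\|k\circ\sigma_a-k(a)\|_p\le C_p\|k\|_*$. If $k\in\mathrm{VMOA}$, then $\|k-k_r\|_*\to0$ as $r\to1$ [7, Chapter VI].
* **(F4)** $T_k$ is bounded on BMOA, or on VMOA, exactly when $k\in\mathrm{LMOA}$, and then $\|T_k\|\le C\|k\|_{*,\log}$. It is compact exactly when $k\in\mathrm{LMOA}_0$ [18].

On $H^\infty$ we have $\|T_k\|\le\|k'\|_\infty$. Polynomial symbols give compact operators on $H^\infty$ and $A$ by the Arzelà–Ascoli theorem.

Put $q=p$ if $X=H^p$ with $p<1$, and $q=1$ otherwise. Then $\|\cdot\|^q$ is subadditive.

### The easy inequalities

We always have
$$b_X(g)\le\|T_g\|_e\le d_X(g),\qquad b_X(g)\le\nu_X(g)\le d_X(g).\tag{1}$$

Indeed, $\|Sf\|^q\ge\|T_gf\|^q-\|T_g-S\|^q\|f\|^q$. Hence
$$\|T_g-S\|<b_X(g)\ \Longrightarrow\ S\text{ is bounded below on a copy of }E_X.\tag{2}$$
This gives the first chain.

Every infinite-dimensional subspace meets $X_N$ nontrivially, so $b_X\le\nu_X$. Unit vectors $f_N\in X_N$ tend to $0$ locally uniformly, by Schwarz's lemma. For a polynomial $h$, therefore, $T_hf_N\to0$ pointwise, and in norm by compactness. Thus $\nu_X\le d_X$.

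It remains to prove $d_X\le b_X$. For each space we shall find a number $\alpha$ with $d_X(g)\le\alpha\le b_X(g)$.

### Constructing approximants

The next lemma adapts the convex combination method of Axler, Berg, Jewell and Shields [4].

Let $(X,Z)$ be $(H^p,\mathrm{BMOA})$ with $p<\infty$, or $(\mathrm{BMOA},\mathrm{LMOA})$, and let $g\in Z$. Since $g_r$ is a Poisson average of rotations of $g$, the family $(g_r)$ is bounded in $Z$. So $M=\sup_r\|T_{g-g_r}\|$ is finite. Each $g_r$ lies in the closure $Z_0$ of the polynomials in $Z$.

**Lemma 5.** *Let $\alpha:Z\to[0,\infty)$ satisfy $\alpha(sg-h)=s\alpha(g)$ for $s\ge0$ and $h\in Z_0$. Suppose that, for all $k\in Z$ and $c>0$,*
$$\limsup_{r\to1}\|T_k+cT_{g-g_r}\|^q\le\max\{\|T_k\|^q,\ \alpha(k)^q+(cM)^q\}.\tag{3}$$
*Then $d_X(g)\le\alpha(g)$, and there is a compact $T_h$ with $\|T_{g-h}\|\le\alpha(g)$.*

*Proof.* Fix $\beta>0$ with $\beta\ge\alpha(g)$. Inequality (3) persists if $M$ is enlarged, so assume $M\ge\beta$. Define
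$$s_0=0,\qquad c_{j+1}=\frac{\beta}{2M}(1-s_j^q)^{1/q},\qquad s_{j+1}=s_j+c_{j+1}.$$
By induction, $s_{j+1}^q\le s_j^q+2^{-q}(1-s_j^q)<1$. Hence $c_j\to0$, which forces $s_j\to1$. Also
$$(s_j\beta)^q+(c_{j+1}M)^q<\beta^q.\tag{4}$$

We choose $r_j$ inductively so that $k_j=\sum_{i\le j}c_i(g-g_{r_i})$ satisfies $\|T_{k_j}\|<\beta$. This holds for $k_0=0$. Since $\alpha(k_j)\le s_j\beta$, inequalities (3) and (4) show that every $r_{j+1}$ close enough to $1$ will do.

The series $h=\sum c_jg_{r_j}$ converges in $Z_0$, and $k_j\to g-h$ in $Z$. Thus $d_X(g)\le\|T_{g-h}\|\le\beta$, with $T_h$ compact.

If $\alpha(g)>0$, take $\beta=\alpha(g)$. Otherwise let $\beta\to0$. Then $d_X(g)=0$, so $T_g$ is compact and we take $h=g$. ∎

### Constructing copies of $\ell^\infty$

Call a sequence of functions $u_n:\mathbb D\to[0,1]$ *escaping* if, for every $j$ and $\eta>0$, $u_n\to0$ uniformly on $\{u_j>\eta\}$. For each $\varepsilon>0$, such a sequence has a subsequence with
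$$\sum_j u_{n_j}\le1+\varepsilon\quad\text{on }\mathbb D.\tag{5}$$
To see this, choose the $n_j$ inductively so that the sets $\{u_{n_j}>\varepsilon2^{-j}\}$ are disjoint.

Let $(Y,Y_0)$ be $(H^\infty,A)$ or $(\mathrm{BMOA},\mathrm{VMOA})$. Put $[F](a)=|F(a)|$ in the first case and $[F](a)=\gamma(F,a)$ in the second. The following gliding hump argument combines ideas of Leĭbov [11] and of Rosenthal's disjointification lemma.

**Lemma 6.** *Let $T_g$ be bounded on $Y$. Suppose that $F_n\in Y_0$, $F_n(0)=0$, $\|F_n\|\le1$, the sequence $([F_n])$ is escaping, and $\liminf\|T_gF_n\|\ge\alpha$. Then $b_Y(g)\ge\alpha$. If $T_g$ preserves $Y_0$, then also $b_{Y_0}(g)\ge\alpha$.*

*Proof.* We may assume $\alpha>0$. Fix $0<\varepsilon<\alpha/2$. After passing to a subsequence, $\sum[F_n]\le1+\varepsilon$ and $\|T_gF_n\|>\alpha-\varepsilon$ for all $n$.

For $c\in\ell^\infty$, the partial sums of $Jc=\sum c_nF_n$ have norm at most $(1+\varepsilon)\|c\|_\infty$. As $c$ is arbitrary, the series converges absolutely at each point. By Montel's theorem it converges locally uniformly, and $\|Jc\|\le(1+\varepsilon)\|c\|_\infty$. Clearly $J(c_0)\subset Y_0$.

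Choose functionals $\Lambda_i$ of norm at most one with $|\Lambda_i(T_gF_i)|>\alpha-\varepsilon$. On $H^\infty$ take point evaluations in $\mathbb D$. On BMOA take functionals $F\mapsto\langle F\circ\sigma_a-F(a),u\rangle_{H^2}$ with $\|u\|_2=1$. Both kinds are continuous along bounded, pointwise convergent sequences. So, with $t_{ij}=\Lambda_i(T_gF_j)$,
$$\Lambda_i(T_gJc)=\sum_jt_{ij}c_j,\qquad \sum_j|t_{ij}|\le(1+\varepsilon)\|T_g\|.$$

By a diagonal argument, we may assume that $t_j=\lim_it_{ij}$ exists for every $j$. Then $\sum|t_j|<\infty$. Choose $n_1<n_2<\cdots$ so that
$$|t_{n_j}|<\varepsilon2^{-j},\qquad |t_{n_in_j}|<\varepsilon2^{-j}\quad(i\ne j).$$
At each step all sufficiently large indices qualify, because each row tends to $0$ and column $n_j$ tends to $t_{n_j}$.

For $c$ supported on $\{n_j\}$ we obtain
$$\|T_gJc\|\ge(\alpha-2\varepsilon)\|c\|_\infty\ge\frac{\alpha-2\varepsilon}{1+\varepsilon}\|Jc\|.$$
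Since $T_g$ is bounded, $J$ is an isomorphic embedding on these sequences. Let $\varepsilon\to0$. ∎

## 3. The spaces $H^p$, $0<p<\infty$

Call a bounded sequence $(v_n)$ in $H^p$ *thin* if it tends to $0$ in measure on $\mathbb T$. Equivalently, $\|v_n\|_{p/2}\to0$. Call a bounded sequence $(u_n)$ *equi-integrable* if $(|u_n|^p)$ is uniformly integrable. For $k\in\mathrm{BMOA}$ define
$$\alpha(k)=\sup\{\limsup_n\|T_kv_n\|_p:\ (v_n)\text{ thin},\ \|v_n\|_p\le1\}.$$
Thin sequences tend to $0$ locally uniformly, so a compact $T_h$ sends them to norm-null sequences. Hence $\alpha(sg-h)=s\alpha(g)$ for $s\ge0$ and $h\in\mathrm{VMOA}$. By (F1) for the exponents $p$ and $p/2$,
$$(v_n)\text{ thin and }\sup_n\|k_n\|_*<\infty\ \Longrightarrow\ (T_{k_n}v_n)\text{ thin}.\tag{6}$$

If $(u_n)$ is equi-integrable and $(v_n)$ is thin, then
$$\|u_n+v_n\|_p^p=\|u_n\|_p^p+\|v_n\|_p^p+o(1).\tag{7}$$
Indeed, there are sets $B_n$ with $m(B_n)\to0$ such that $v_n\to0$ uniformly off $B_n$, while $\|u_n1_{B_n}\|_p\to0$.

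We need an analytic version of the Kadec–Pełczyński splitting lemma [8]. It uses the standard device of truncation by outer functions (compare [9]).

**Lemma 7.** *(i) If $(u_n)$ is equi-integrable and $\varepsilon>0$, there is a bounded sequence $(w_n)$ in $H^\infty$ with $\sup_n\|u_n-w_n\|_p<\varepsilon$.*

*(ii) Every bounded sequence in $H^p$ has a subsequence of the form $u_n+v_n$, with $u_n,v_n\in H^p$, $(u_n)$ equi-integrable and $(v_n)$ thin.*

*Proof.* For $f\in H^p$ and $t>0$, let $O_{f,t}$ be the outer function with modulus $\min(1,t/|f|)$ and $O_{f,t}(0)>0$. Then $\|O_{f,t}f\|_\infty\le t$, and
$$\|1-O_{f,t}\|_2^2\le2(1-O_{f,t}(0))\le2\int\log^+\frac{|f|}t\,dm\le\frac{2\|f\|_p^p}{pt^p}.\tag{8}$$

(i) Take $w_n=O_{u_n,t}u_n$ with $t$ large. The functions $1-O_{u_n,t}$ are bounded by $2$. By (8), they tend to $0$ in measure as $t\to\infty$, uniformly in $n$. Equi-integrability gives the claim.

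(ii) Pass to a subsequence $(f_n)$ for which $I_j=\lim_n\int\min(|f_n|,j)^p\,dm$ exists for every positive integer $j$. The $I_j$ increase to a finite limit $I$. Choose $t_n\to\infty$ so slowly that $\int\min(|f_n|,t_n)^p\,dm\to I$, and put $u_n=O_{f_n,t_n}f_n$. Then
$$\lim_n\int(|u_n|^p-j^p)^+\,dm=I-I_j,$$
which tends to $0$ as $j\to\infty$. So $(u_n)$ is equi-integrable. By (8), the sequence $v_n=(1-O_{f_n,t_n})f_n$ is thin. ∎

**Proposition 8.** *For $g\in\mathrm{BMOA}$, inequality (3) holds on $H^p$, and $d_{H^p}(g)\le\alpha(g)\le b_{H^p}(g)$.*

*Proof. Upper bound.* Choose $r_n\to1$ and unit vectors $f_n$ that realize the upper limit in (3), and put $S_n=cT_{g-g_{r_n}}$. By Lemma 7(ii) and (7), we may assume that $f_n=u_n+v_n$ as in that lemma, with
$$\|u_n\|_p^p\to\theta,\qquad\|v_n\|_p^p\to1-\theta.$$

Let $(w_n)$ be bounded in $H^\infty$. Then $\|S_nw_n\|_p\to0$ by (F2), since $g_r\to g$ in $H^{2p}$. Also $(T_kw_n)$ is bounded in $H^{2p}$, and so is equi-integrable. By Lemma 7(i), it follows that $\|S_nu_n\|_p\to0$ and that $(T_ku_n)$ is equi-integrable.

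By (6), the sequence $((T_k+S_n)v_n)$ is thin. So (7) gives
$$\begin{aligned}\|(T_k+S_n)f_n\|_p^p&=\|T_ku_n\|_p^p+\|(T_k+S_n)v_n\|_p^p+o(1)\\&\le\theta\|T_k\|^p+(1-\theta)\big(\alpha(k)^q+(cM)^q\big)^{p/q}+o(1).\end{aligned}$$
This proves (3), and Lemma 5 gives $d_{H^p}(g)\le\alpha(g)$.

*Lower bound.* We use a gliding hump, as in [12, 13]. Let $0<\beta<\alpha(g)$. Choose a thin sequence of unit vectors $v_n$ with $\|T_gv_n\|_p>\beta$. By (6), there are sets $B_n$ with $m(B_n)\to0$ off which both $v_n$ and $T_gv_n$ tend uniformly to $0$.

Fix a small $\varepsilon>0$. After passing to a sufficiently sparse subsequence, the disjoint sets $D_n=B_n\setminus\bigcup_{j>n}B_j$ satisfy
$$\sum_n\big(\|v_n1_{\mathbb T\setminus D_n}\|_p^q+\|(T_gv_n)1_{\mathbb T\setminus D_n}\|_p^q\big)<\varepsilon.$$
For finitely supported $c$ with $\|c\|_{\ell^p}=1$, comparison with the disjointly supported restrictions gives
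$$\Big|\,\big\|\sum c_nv_n\big\|_p^q-1\Big|\le2\varepsilon,\qquad\big\|T_g\sum c_nv_n\big\|_p^q\ge\beta^q-2\varepsilon.$$
Thus the $v_n$ span a copy of $\ell^p$, and $b_{H^p}(g)^q\ge(\beta^q-2\varepsilon)/(1+2\varepsilon)$. Let $\varepsilon\to0$ and $\beta\to\alpha(g)$. ∎

## 4. BMOA and VMOA

Put $\kappa=\sqrt2/\pi$. For $k\in\mathrm{LMOA}$ now define
$$\alpha(k)=\kappa\limsup_{|a|\to1}\lambda(a)\gamma(k,a).$$
Clearly $\alpha(sg-h)=s\alpha(g)$ for $s\ge0$ and $h\in\mathrm{LMOA}_0$. The constant $\kappa$ comes from the exact growth rate of point evaluations. Let $D(a)=\sup\{|f(a)|:\|f\|_{\mathrm{BMOA}}\le1\}$.

**Lemma 9.** *We have $D(a)/\lambda(a)\to\kappa$ as $|a|\to1$. Moreover, there are $F_a\in\mathrm{VMOA}$ with $F_a(0)=0$ and $\|F_a\|_*\le1$ such that $\|F_a\|_2\to0$ and $F_a(a)/\lambda(a)\to\kappa$.*

*Proof.* The function $\omega(z)=\log\frac{1+z}{1-z}$ maps $\mathbb D$ conformally onto the strip $|\operatorname{Im}w|<\pi/2$, and
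$$\|\omega\|_2^2=4\sum_{j\ge0}(2j+1)^{-2}=\pi^2/2=\kappa^{-2}.$$

Let $\|f\|_*\le1$ and $G=f\circ\omega^{-1}$. For real $t$ and $b=\tanh(t/2)$, we have $G(\omega(z)+t)=f(\sigma_b(-z))$. So $G(\omega+t)-G(t)$ lies in the unit ball of $H^2$. For $L>0$, so does the average
$$U(z)=\frac1L\int_0^L\big(G(\omega(z)+t)-G(t)\big)\,dt=\frac1L\int_0^{\omega(z)}\big(G(L+w)-G(w)\big)\,dw.$$
The second equality follows by differentiating with respect to $\omega(z)$.

Fix $\rho<1$. For $|z|\le\rho$ and all real $t$, we have $|G(\omega(z)+t)-G(t)|\le(1-\rho^2)^{-1/2}$. Using this for $t=0$ and $t=L$ gives
$$\big|L\,U(z)-(G(L)-G(0))\,\omega(z)\big|\le C_\rho\qquad(|z|\le\rho).$$
Taking $L^2$ norms on the circle $|z|=\rho$, we get
$$|G(L)-G(0)|\,\|\omega_\rho\|_2\le L+C_\rho.$$
Take $L=\omega(|a|)\le\lambda(a)$. By rotation invariance, $\limsup D(a)/\lambda(a)\le1/\|\omega_\rho\|_2$. Letting $\rho\to1$ gives the upper bound $\kappa$.

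For the lower bound, put
$$e_a(z)=\log\Big(1+\frac1{\lambda(a)(1-\bar az)}\Big),\qquad F_a=\kappa\,(e_a-e_a(0)).$$
The function $e_a$ is analytic on $\overline{\mathbb D}$, and $|\operatorname{Im}e_a|<\pi/2$. If $u\in H^2$ and $u(0)=0$, then $\|u\|_2^2=2\|\operatorname{Im}u\|_2^2$. So $\gamma(e_a,b)^2$ is twice the variance of $\operatorname{Im}e_a\circ\sigma_b$ on $\mathbb T$, and is at most $\pi^2/2$. Hence $\|F_a\|_*\le1$.

Since $|\log(1+w)|\le C|w|^{1/4}$ for $\operatorname{Re}w>0$, we have $\|F_a\|_2\le C\lambda(a)^{-1/4}\to0$. Finally, $e_a(a)-e_a(0)=\lambda(a)-\log\lambda(a)+O(1)$. ∎

**Proposition 10.** *For $g\in\mathrm{LMOA}$, inequality (3) holds on BMOA. For $X=\mathrm{BMOA}$ and $X=\mathrm{VMOA}$, we have $d_X(g)\le\alpha(g)\le b_X(g)$.*

*Proof.* A change of variables gives
$$(T_kf)\circ\sigma_a-T_kf(a)=f(a)\big(k\circ\sigma_a-k(a)\big)+T_{k\circ\sigma_a}\big(f\circ\sigma_a-f(a)\big).$$
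Apply (F2) with $p=2$, then (F3) and the inequality $\|u\|_4^4\le\|u\|_2\|u\|_6^3$. This yields
$$\big|\gamma(T_kf,a)-|f(a)|\gamma(k,a)\big|\le C\|f\|_*\|k\|_*^{3/4}\gamma(k,a)^{1/4}.\tag{9}$$

*Upper bound.* Choose $r_n\to1$, unit vectors $f_n$ and points $a_n$ such that $\gamma((T_k+S_n)f_n,a_n)$ tends to the upper limit in (3), where $S_n=cT_{g-g_{r_n}}$. After passing to a subsequence, there are two cases.

* If $\sup|a_n|<1$, then (9) gives $\gamma(S_nf_n,a_n)\le C'\|g-g_{r_n}\|_*$. This tends to $0$ because $\mathrm{LMOA}\subset\mathrm{VMOA}$. So the limit is at most $\|T_k\|$.
* If $|a_n|\to1$, then $\gamma(k,a_n)\to0$. By (9) and Lemma 9, $\limsup\gamma(T_kf_n,a_n)\le\alpha(k)$. So the limit is at most $\alpha(k)+cM$.

This proves (3). By Lemma 5 and restriction, $d_{\mathrm{VMOA}}(g)\le d_{\mathrm{BMOA}}(g)\le\alpha(g)$.

*Lower bound.* Choose $|a_n|\to1$ with $\kappa\lambda(a_n)\gamma(g,a_n)\to\alpha(g)$. By (9) and Lemma 9, $\gamma(T_gF_{a_n},a_n)\to\alpha(g)$.

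Each function $\gamma(F_{a_n},\cdot)$ vanishes at the boundary. These functions tend to $0$ locally uniformly, because $\|F_{a_n}\|_2\to0$. So they form an escaping sequence, and Lemma 6 applies. ∎

## 5. $H^\infty$ and the disc algebra

If $T_g$ is bounded on $A$, it is bounded on $H^\infty$ with the same norm, since $T_g(f_r)\to T_gf$ pointwise.

So assume that $T_g$ is bounded on $H^\infty$ and that $g(0)=0$. In this section $M=\|T_g\|$. Then $\|g\|_\infty\le M$ and $(1-|z|)|g'(z)|\le M$.

If $\zeta\in\mathbb T$ and $P$ is a polynomial with $P(\zeta)=0$, integration by parts gives
$$T_gP(z)=P(z)g(z)-\int_0^zgP'\ \longrightarrow\ -\int_0^\zeta gP'\qquad(z\to\zeta,\ z\in\mathbb D).\tag{10}$$

We use the polynomials
$$\varphi_n(w)=\Big(\frac{w(1+w)}2\Big)^n$$
in two ways. They peak at $1$ on $\overline{\mathbb D}$. Also, the measures $\varphi_n'(r)\,dr$ are probability measures on $[0,1]$ that concentrate at $1$.

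**Lemma 11.** *At every $\zeta\in\mathbb T$, the function $g$ has a radial limit and $(1-t)g'(t\zeta)\to0$ as $t\to1$.*

*Proof.* We may take $\zeta=1$. We first show that $x_n=\int_0^1g\varphi_n'\,dt$ converges.

If not, there are $n_j,l_j\to\infty$ with $|x_{n_j}-x_{l_j}|\ge2\delta>0$. The polynomials $P_j=(\varphi_{n_j}-\varphi_{l_j})/2$ vanish at $1$ and tend to $0$ uniformly away from $1$. So $(|P_j|)$ is escaping, and by (5) we may assume $\sum|P_j|\le2$. Apply (10) to $\sum_{j\le N}\theta_jP_j$ with suitable unimodular $\theta_j$. This gives $N\delta\le2M$ for all $N$, a contradiction. Hence $x_n\to x$ for some $x\in\mathbb C$.

The rest is a Tauberian argument. Take any positive $s_j\to0$. Let $G$ be the locally uniform limit, on $\operatorname{Re}w>0$, of a subsequence of the uniformly bounded functions $G_j(w)=g(e^{-s_jw})$. Fix $\tau>0$ and put $n_j=\lfloor2\tau/(3s_j)\rfloor$. Then
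$$x_{n_j}=\int_0^\infty G_j(y)\Big(-\frac d{dy}\varphi_{n_j}(e^{-s_jy})\Big)dy.$$
The probability densities in parentheses converge pointwise to $\tau e^{-\tau y}$. By Scheffé's lemma they converge in $L^1$. Therefore
$$\int_0^\infty(G(y)-x)e^{-\tau y}\,dy=0\qquad\text{for all }\tau>0.$$
Uniqueness of the Laplace transform gives $G\equiv x$. By normality, the whole sequence $G_j$ converges locally uniformly to $x$. The relations $G_j(1)\to x$ and $G_j'(1)\to0$ give the two assertions. ∎

Define bounded operators on $H^\infty$ by
$$R_nf(z)=T_gf(z)-\int_0^1T_gf(rz)\,\varphi_n'(r)\,dr,$$
and put $\alpha=\limsup_n\|R_n\|$. Integration by parts gives
$$R_nf(z)=\int_0^z\varphi_n(w/z)f(w)g'(w)\,dw\qquad(z\ne0).\tag{11}$$
Thus subtracting an average of dilations of $T_gf$ amounts to multiplying $f$ by a peak function.

**Proposition 12.** *We have $d_X(g)\le\alpha\le b_X(g)$ for $X=H^\infty$, and also for $X=A$ if $T_g$ is bounded on $A$. If $g$ is nonconstant, then $\|T_g\|>\alpha$.*

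*Proof. Upper bound.* Let $\|f\|_\infty\le1$, $z\in\mathbb D$ and $0<r<1$. A change of variables gives
$$T_{g_r}f(z)-T_gf(rz)=\int_0^r\big(f(tz/r)-f(tz)\big)g'(tz)\,z\,dt.$$
By the Schwarz–Pick lemma for $w\mapsto f(wz)$, we have for $0<t<r$
$$|f(tz/r)-f(tz)|\le\frac{2t(1-r)}{r-t^2}\le\frac{2(1-r)}{1-t}.$$
Hence
$$|T_{g_r}f(z)-T_gf(rz)|\le\psi_r(z):=2\int_0^r\frac{1-r}{(1-t)^2}\,(1-t)|g'(tz)|\,dt.\tag{12}$$

Each $\psi_r$ is continuous on $\overline{\mathbb D}$. The kernel $(1-r)(1-t)^{-2}$ has mass $r$ on $[0,r]$, and it concentrates at $1$ as $r\to1$. So $\psi_r\le2M$. By Lemma 11, $\psi_r(z)\to0$ as $r\to1$ at *every* point of $\overline{\mathbb D}$.

It follows that the continuous functions $\Psi_n=\int_0^1\psi_r\varphi_n'(r)\,dr$ tend to $0$ boundedly and pointwise on $\overline{\mathbb D}$. Hence they tend to $0$ weakly in $C(\overline{\mathbb D})$.

Let $\mathcal P$ be the norm closure of $\{T_h:h\text{ polynomial}\}$. Since $\|T_k\|\le\|k'\|_\infty$, the map $r\mapsto T_{g_r}$ is continuous from $[0,1)$ into $\mathcal P$. By (12) it is bounded by $3M$. So $h_n=\int_0^1g_r\varphi_n'(r)\,dr$ satisfies $T_{h_n}\in\mathcal P$. Integrating (12) gives
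$$|T_{g-h_n}f(z)|\le\|R_n\|+\Psi_n(z).$$

Given $\varepsilon>0$, choose $N$ with $\|R_n\|<\alpha+\varepsilon$ for $n\ge N$. By Mazur's theorem, some convex combination of the $\Psi_n$, $n\ge N$, is less than $\varepsilon$ everywhere. The same combination $h$ of the $h_n$ satisfies $\|T_{g-h}\|\le\alpha+2\varepsilon$. Hence $d_X(g)\le\alpha$.

*Lower bound.* Along a subsequence of indices $n$, choose $f_n$ with $\|f_n\|_\infty\le1$ and $z_n\in\mathbb D$ with $|R_nf_n(z_n)|\to\alpha$. By the maximum principle we can arrange that $|z_n|^{2n}\to1$. We may also assume that $z_n\to\zeta\in\mathbb T$.

Put $Q_n(w)=(w(z_n+w)/2)^n$. By (11),
$$T_g(Q_nf_n)(z_n)=z_n^{2n}R_nf_n(z_n).$$
Now set
$$F_n(w)=Q_n(w)\,f_n(\rho_nw)\Big(\frac{1-\bar\zeta w}2\Big)^{\delta_n}.$$
For fixed $n$, as $\rho_n\uparrow1$ and $\delta_n\downarrow0$, this function tends to $Q_nf_n$ uniformly on the segment $[0,z_n]$. So we can choose $\rho_n<1$ and $\delta_n>0$ such that
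$$|T_gF_n(z_n)|\to\alpha.\tag{13}$$
We have $F_n\in A$, $\|F_n\|_\infty\le1$ and $F_n(0)=F_n(\zeta)=0$. Also $F_n\to0$ uniformly outside each neighbourhood of $\zeta$. Thus $(|F_n|)$ is escaping, and Lemma 6 gives $b_X(g)\ge\alpha$.

*Strict inequality.* Suppose $g$ is nonconstant, so it does not vanish identically on $[0,\zeta)$. By the Weierstrass theorem, there is a polynomial $P$ with
$$P(\zeta)=0,\qquad\|P\|_\infty=1,\qquad c=\int_0^\zeta gP'\ne0.$$
For any unimodular $\theta_n$, we have $\limsup\|P+\theta_nF_n\|_\infty\le1$, because $P$ is small near $\zeta$ and $F_n$ is small elsewhere. By (10) and (13), suitable $\theta_n$ give
$$|T_g(P+\theta_nF_n)(z_n)|\to|c|+\alpha.$$
Hence $\|T_g\|\ge\alpha+|c|>\alpha$. ∎

## 6. Proofs of the main results

**Theorems 1 and 2.** Propositions 8, 10 and 12, together with (1), show that in every case
$$\|T_g\|_e=d_X(g)=\nu_X(g)=b_X(g)=\alpha,$$
with $\alpha$ as defined in the relevant section. The statements on distances follow from (2). Indeed, neither a compact nor a strictly singular operator is bounded below on a copy of $E_X$. The same is true of a weakly compact operator when $E_X$ is $\ell^1$, $c_0$ or $\ell^\infty$, since these spaces are not reflexive. The value of $\alpha$ in Section 4 gives Theorem 2.

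**Theorem 3.** Part (a) follows from Lemma 5 and Propositions 8 and 10. On VMOA, restrict the approximant found on BMOA.

For (b), suppose that $T_g$ is noncompact and $T_h$ is compact. Then $g-h$ is nonconstant, and Proposition 12 gives
$$\|T_{g-h}\|>\|T_{g-h}\|_e=\|T_g\|_e.$$

**Corollary 4.** Theorem 1 gives $6\Rightarrow1\Rightarrow3$. The implications $3\Rightarrow4\Rightarrow5\Rightarrow6$ and $1\Rightarrow2\Rightarrow6$ are immediate. The statement for $A$ follows from $\|T_g\|_w=\|T_g\|_e$. ∎

## 7. An example on the disc algebra

We check directly that the disc algebra case is not vacuous: there is a $g\in A$ of bounded radial variation with $T_g(H^\infty)\not\subset A$. By [3], such a $T_g$ is bounded on $A$. It is not compact there, since otherwise every $T_gf$ with $f\in H^\infty$ would be a uniform limit of functions $T_g(f_r)\in A$.

Let $\zeta_n=e^{i/n}$. Choose open discs $U_n$ centred at $\zeta_n$, so small that no radius of $\mathbb D$ meets two of them. Put
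$$L_n(z)=\log(1+\delta_n-\bar\zeta_nz)-\log(1+\delta_ne^{-2^n}-\bar\zeta_nz),$$
with $\delta_n>0$ so small that $|L_n|+|L_n'|\le4^{-n}$ on $\overline{\mathbb D}\setminus U_n$.

Then $|\operatorname{Im}L_n|\le\pi$, and $L_n(t\zeta_n)$ is positive and increases to $2^n$ as $t\uparrow1$. Also $|L_n'(t\zeta)|\le|L_n'(t\zeta_n)|$ for all $\zeta\in\mathbb T$. Hence
$$g=\sum_{n\ge1}2^{-n}e^{iL_n}\in A,\qquad\sup_{\zeta\in\mathbb T}\int_0^1|g'(t\zeta)|\,dt\le2e^\pi.$$

The function $f=\exp(-i\sum L_n)$ is bounded. Let $w_n$ be the point where the radius to $\zeta_n$ enters $U_n$. Then
$$\int_{w_n}^{\zeta_n}fg'=i\,2^{-n}\int_{w_n}^{\zeta_n}\exp\Big(-i\sum_{j\ne n}L_j\Big)\,dL_n+o(1).$$
The exponential differs from $1$ by less than $1/2$. The measure $2^{-n}dL_n$ on this segment is positive, with mass tending to $1$. So these integrals do not tend to $0$. Since $w_n\to1$ and $\zeta_n\to1$, we conclude that $T_gf\notin A$.

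The introduction of the arXiv version of [5] states that $T_g(H^\infty)\subset A$ for every $g\in A$ of bounded radial variation. This example shows that the statement needs an additional hypothesis. No result of [5] is used in our proofs.
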